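\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\area}{\operatorname{area}}

\title{A Nehari Univalence Criterion for Circle Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a univalence criterion for circle packing maps in terms of
the discrete Schwarzian derivative, as sought by Orick and Stephenson.
The criterion requires no bound on the degree of the triangulation. It
has Nehari's form and Nehari's constant, up to a factor that tends to
$1$ as the local mesh tends to $0$. The constant is best possible, and
the factor cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Schwarzian derivative
\[
S\varphi=\frac{\varphi'''}{\varphi'}
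-\frac32\Bigl(\frac{\varphi''}{\varphi'}\Bigr)^2
\]
measures how far a locally univalent analytic function is from being a
M\"obius transformation. Nehari \cite{N49,N54} proved that $\varphi$ is
univalent in the unit disk $\D$ whenever
\begin{equation}\label{eq:nehari}
|S\varphi(z)|\le 2p(|z|),\qquad z\in\D.
\end{equation}
Here $p$ may be any positive, even, continuous function on $(-1,1)$ for
which
\begin{enumerate}
\item[(a)] $(1-x^2)^2p(x)$ does not increase on $[0,1)$;
\item[(b)] the equation $u''+pu=0$ is disconjugate on $(-1,1)$.
\end{enumerate}
We shall also require that
\begin{enumerate}
\item[(c)] $p(x)$ does not decrease on $[0,1)$.
\end{enumerate}
The standard choices $(1-x^2)^{-2}$, $2(1-x^2)^{-1}$ and $\pi^2/4$ all
qualify. For the first of them Hille \cite{Hille} showed that the
constant $2$ cannot be raised, and Ahlfors and Weill \cite{AW} showed
that a smaller constant forces the image to be a quasidisk.

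Circle packings provide a discrete theory of analytic functions
\cite{Sbook}. Orick \cite{Orick} studied a Schwarzian derivative for
circle packing maps with the aim of finding an analogue of Nehari's
theorem. Stephenson \cite{S25} has since developed that derivative, and
records that the analogue was still missing. Our purpose is to
formulate and prove one.

Let $K$ be a triangulation, finite or infinite, of a simply connected
surface with or without boundary. A \emph{packing} for $K$ assigns a
closed round disk $D_v$ in the Riemann sphere to each vertex $v$, so
that the disks of adjacent vertices are externally tangent. It is
\emph{univalent} if the disks have disjoint interiors. Each edge $e$
has a \emph{contact point} $t_e$, and each face has three. If
$P=\{D_v\}$ and $P'=\{D_v'\}$ are packings for $K$, with $P$ univalent,
the correspondence $F\colon P\to P'$ is a \emph{circle packing map}. It
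is called univalent if $P'$ is.

For a face $f$, let $m_f$ be the M\"obius transformation taking its
contact points in $P$ to those in $P'$. Then $m_f(D_v)=D_v'$ for the
vertices of $f$. If $f$ and $g$ share an edge $e$, then
$T=m_g^{-1}\circ m_f$ preserves two disks tangent at $t=t_e$, and hence
\begin{equation}\label{eq:sigma}
\frac1{T(z)-t}=\frac1{z-t}+\sigma(f,e)
\end{equation}
for some number $\sigma(f,e)=-\sigma(g,e)$. Apart from a convention of
sign, this is the discrete Schwarzian of \cite{S25}. We put
$\sigma=0$ on boundary edges. The number $\sigma$ scales like
$S\varphi\,dz$, so we compare $p$ with its difference quotient. For two
edges $e,e'$ of a face $f$, with contact points $t,t'$, set
\begin{equation}\label{eq:SF}
S_F(t,t')=\frac{\sigma(f,e)-\sigma(f,e')}{t-t'}\,.
\end{equation}

The domain packing will lie in the hyperbolic plane $\D$, with metric
$2|dz|/(1-|z|^2)$ and distance $d$. Horodisks are allowed, and have
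ideal centers. Call a univalent packing $P$ in $\D$ \emph{convex} if
the geodesic triangles spanned by the centers of its faces form a
locally finite triangulation of a convex set, the \emph{carrier}. The
main examples are the maximal packings of closed disks and of
hyperbolic open disks, which play the part of $\D$ in the discrete
theory \cite{Sbook}. Their carriers are ideal polygons and $\D$ itself,
respectively.

The triangle of $f$ consists of three sectors and a closed
\emph{interstice} $I_f$. Let $X_v$ be the union of the interstices at
$v$. Let $d_v$ be the hyperbolic diameter of $X_v$, increased by $1$ if
$v$ is a boundary vertex. The \emph{local mesh} of $P$ is
\begin{equation}\label{eq:mesh}
\delta(z)=\sup_v\, d_v\,e^{-d(z,\,D_v\cup X_v)},\qquad
\delta_f=\min_{z\in I_f}\delta(z).
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds with
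\[
\Theta(\delta)=\exp\{-C(\delta^{1/3}+\delta)\}.
\]
Let $p$ satisfy {\rm(a)--(c)}, let $P$ be a convex packing in $\D$, and
let $F\colon P\to P'$ be a circle packing map into the sphere. If
\begin{equation}\label{eq:criterion}
|S_F(t,t')|\le 2\,\Theta(\delta_f)\,p(|t|)
\end{equation}
for every face $f$ and all contact points $t\ne t'$ of $f$, then $F$ is
univalent.
\end{theorem}

Nothing is assumed about the degrees of the vertices or the shapes of
the triangles, and local univalence of $F$ is part of the conclusion.
An interstice lies in the incircle of its triangle, so its diameter is
at most $\log 3$. Thus $\delta\le 1+n\log3$ when the degrees are at most
$n$, and in that case $|S_F|\le c_n\,p$ suffices, with $c_n>0$ depending
only on $n$.

The theorem also contains a criterion that is checked one edge at a
time. For an interior edge $e$, let $\ell_e$ be the Euclidean distance
from $t_e$ to the nearest other contact point of its two faces. Then
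$F$ is univalent if
\[
|\sigma(f,e)|\le \ell_e\,\Theta(\delta(t_e))^2\,p(|t_e|)
\]
for all such $e$. Indeed, (a) and (c) give
$p(|t'|)\le e^{2\delta_f}p(|t|)$ on a face, and \eqref{eq:criterion}
follows because we may take $C\ge2$.

With a smaller constant we obtain a two-point distortion theorem and,
from it, a counterpart of the Ahlfors--Weill theorem for packings on
closed projective surfaces, the setting of \cite{KMT}.

\begin{theorem}\label{thm:distortion}
Let $P$ be convex, let $0<\kappa<1$, and suppose that on every face
\[
(1-|t|^2)^2|S_F(t,t')|\le 2\kappa\,\Theta(\delta_f).
\]
If $d(D_v,D_w)\ge1$, then the planes in $\mathbb H^3$ bounded by
$\partial D_v'$ and $\partial D_w'$ are at distance at least
$c(1-\kappa)\,d(D_v,D_w)$, where $c>0$ is absolute. In particular, if
$P$ is invariant under a cocompact torsion-free Fuchsian group $G$, and
$P'$ is equivariant for a homomorphism
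$G\to\mathrm{PSL}(2,\mathbb C)$, then that homomorphism is
quasi-Fuchsian.
\end{theorem}

The examples in Section \ref{sec:examples} show that both the constant
and the exponential decay of $\Theta$ are needed.

\begin{theorem}\label{thm:sharp}
Let $p(x)=(1-x^2)^{-2}$. Whatever the value of $C$, Theorem
\ref{thm:main} fails if the constant $2$ is increased. It also fails if
$\Theta$ is replaced by a function with $e^\delta\Theta(\delta)\to\infty$
as $\delta\to\infty$. Both failures occur for packings $P$ whose
boundary disks are all horodisks.
\end{theorem}

We have not computed $C$, and we do not claim that the exponent $1/3$ is
optimal.

Discrete Schwarzians were introduced for square grid patterns by Schramm
\cite{Schramm} and for hexagonal packings by He and Schramm \cite{HS},
who used them to prove convergence of derivatives to those of the
Riemann map; see also \cite{BH,Bucking}. These works rely on the symmetry
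of a lattice. The outline of our proof is Nehari's: a failure of
univalence produces a solution of a linear equation with two zeros,
which is excluded by Sturm comparison along a hyperbolic geodesic. The
difficulty is that the discrete equation is defined only on the
interstices. A path there must go around the disks, and its extra
length spoils the constant however fine the packing is. We recover the
constant by averaging over a neighborhood of the geodesic. Two exact
identities, one on each face (Section \ref{sec:face}) and one at each
vertex (Section \ref{sec:linear}), take the place of lattice symmetry.

\section{The Discrete Schwarzian on a Single Face}\label{sec:face}

The constants implied by $O(\cdot)$ and $\lesssim$ are absolute through
Section \ref{sec:sturm}. We shall first fix a small number $\eta_0>0$,
and then take $C$ large in terms of $\eta_0$. The implied constants
depend on neither.

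Besides the hyperbolic triangle of a face $f$ we use the Euclidean
triangle $\Delta_f$, whose vertices are the Euclidean centers $c_v$. If
$r_v$ denotes the Euclidean radius, its side $e=vw$ has length
$|e|=r_v+r_w$. The incircle of $\Delta_f$, with center $c_f$ and radius
$\rho_f$, touches the sides $e_1,e_2,e_3$ at the contact points
$t_i=c_f+\rho_f\tau_i$, where $\tau_i$ is the outward unit normal. Note
that $\rho_f\le\max|t_i-t_j|$. Write $\sigma_i=\sigma(f,e_i)$ and
$M_f=\max_{i\ne j}|S_F(t_i,t_j)|$.

\begin{lemma}\label{lem:face}
For every face $f$,
\begin{equation}\label{eq:sigma-bound}
|\sigma_i|\le 4M_f\rho_f
\end{equation}
and
\begin{equation}\label{eq:face-average}
\Bigl|\sum_{i=1}^3|e_i|\,\sigma_i\bar\tau_i\Bigr|
\le 2M_f\area(\Delta_f).
\end{equation}
\end{lemma}

\begin{proof}
In the coordinate $\tau_i/(z-t_i)$ the two circles tangent at $t_i$
become horizontal lines, and the map $T$ of \eqref{eq:sigma} becomes
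translation by $\sigma_i\tau_i$. Hence $\sigma_i\tau_i$ is real. Number
the sides so that the angle $\theta$ between $\tau_1$ and $\tau_2$ is at
most $2\pi/3$. Since $\sigma_i\in\R\bar\tau_i$,
\[
|\sigma_1|\sin\theta\le|\sigma_1-\sigma_2|\le 2M_f\rho_f\sin(\theta/2).
\]
Thus $|\sigma_1|\le2M_f\rho_f$, and \eqref{eq:sigma-bound} follows from
$|\sigma_i-\sigma_1|\le 2M_f\rho_f$.

Let $L=\sum|e_i|$. Because $\sum|e_i|\tau_i=0$, any three complex
numbers $x_i$ satisfy
\[
L\sum_i|e_i|\,x_i\bar\tau_i
=\sum_{i<j}|e_i||e_j|(x_i-x_j)(\bar\tau_i-\bar\tau_j).
\]
Use this first with $x_i=\sigma_i$ and then with $x_i=\tau_i$. The left
side of \eqref{eq:face-average} is seen to be at most
\[
\frac{M_f\rho_f}{L}\sum_{i<j}|e_i||e_j||\tau_i-\tau_j|^2
=M_f\rho_fL=2M_f\area(\Delta_f). \qedhere
\]
\end{proof}

From \eqref{eq:mesh} we have
\begin{equation}\label{eq:mesh-facts}
\delta(z')\ge e^{-d(z,z')}\delta(z),\qquad
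\delta_f\ge d_v\ge\operatorname{diam}I_f\quad(v\in f).
\end{equation}
If $\delta$ is infinite at one point it is infinite everywhere. Then
\eqref{eq:criterion} and \eqref{eq:sigma-bound} give $\sigma\equiv0$, so
that $P'$ is a M\"obius image of $P$ and there is nothing to prove. We
therefore assume that $\delta$ is finite.

To treat Theorems \ref{thm:main} and \ref{thm:distortion} together,
suppose from now on that \eqref{eq:criterion} holds with its right side
multiplied by $\kappa\in(0,1]$. Put
\[
q(z)=(1-|z|^2)^2p(|z|).
\]
Conditions (b) and (c) give $p(0)\le\pi^2/4$. With (a) and (c) it follows
that
\begin{equation}\label{eq:q}
q<3,\qquad q(z')\le e^{2d(z,z')}q(z).
\end{equation}
We shall often move $P$ by an automorphism of $\D$. The functions $q$
and $\delta$ are then carried along with $P$, while $\sigma$ and $S_F$
are computed afresh. The hypothesis survives such a move in a slightly
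weaker form.

\begin{lemma}\label{lem:move}
After any automorphism of $\D$ has been applied to $P$, every face
satisfies
\begin{equation}\label{eq:moved}
(1-|t|^2)^2|S_F(t,t')|\le 2\kappa\,q(t)\,\Theta(\delta_f)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
For later use, let $\phi$ be a M\"obius map onto $\D$ from either $\D$ or
a half-plane, and let $|dz|/R(z)$ be the hyperbolic metric of its
domain. Then $|\nabla R|\le1$, and $R$ is at most the distance to the
boundary. In particular, with $d=d(t,t')$,
\[
R(t')\le e^dR(t),\qquad |t-t'|\le(e^d-1)R(t).
\]
Write $\phi'=j^{-2}$ with $j$ affine. The zero of $j$, if any, lies
outside the domain, so $|j'/j(t)|\le1/R(t)$ and $|j(t')/j(t)|\le e^d$.

Mark the transformed quantities with a tilde. From \eqref{eq:sigma} we
get $\tilde\sigma(f,e)=j(t)^2\sigma(f,e)$, and therefore
\[
\tilde S_F=j(t)j(t')\bigl\{j(t)^2S_F(t,t')
+\sigma(f,e')\,j'\cdot(j(t)+j(t'))\bigr\}.
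\]
Since $\tilde R=R(t)/|j(t)|^2$ at $\phi(t)$, this gives
\begin{equation}\label{eq:transform}
\tilde R^2|\tilde S_F|\le
e^dR(t)^2|S_F(t,t')|+2e^{2d}R(t)|\sigma(f,e')|.
\end{equation}

In the case at hand $R=(1-|z|^2)/2$ and $d\le\delta_f$. Put
$H=\kappa q(t)\Theta(\delta_f)$. The hypothesis, with \eqref{eq:q} and
\eqref{eq:sigma-bound}, yields $4R(t)^2|S_F(t,t')|\le2H$ and
$R(t)|\sigma(f,e')|\lesssim H\delta_fe^{O(\delta_f)}$. Thus
$4\tilde R^2|\tilde S_F|\le2He^{O(\delta_f)}$, which implies
\eqref{eq:moved} when $C$ is large.
\end{proof}

\section{A Linear Equation on the Interstices}\label{sec:linear}

The counterpart of $u''+\frac12(S\varphi)u=0$ is an equation for a
family of affine functions $u_f$, one for each face. We call such a
family a \emph{solution} if
\begin{equation}\label{eq:linear}
u_g(z)=u_f(z)-\sigma(f,e)\,u_f(t_e)\,(z-t_e)
\end{equation}
whenever $f$ and $g$ share the edge $e$. Two interstices meet only at
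the contact point of a common edge. A solution therefore defines a
continuous function $u$ on $X=\bigcup I_f$, whose slope jumps by
$-\sigma u$ at each contact point. For an affine function we write
$\|\alpha z+\beta\|=|\alpha|+|\beta|$.

By a \emph{path} we mean a curve made of finitely many arcs, possibly
reduced to points, which lie in $I_{f_0},\dots,I_{f_n}$ in turn, where
consecutive faces are adjacent. An affine function $u_0$ can be
continued along a path by \eqref{eq:linear}, giving $u_0,\dots,u_n$.
The next estimate does not depend on $n$.

\begin{lemma}\label{lem:path}
Consider a path of Euclidean length $L$ starting at $z_0$. Suppose that
$M_f\le M$ and $|\sigma|\le\mu$ on its faces, and that
$\Lambda=\mu+ML$ satisfies $\Lambda L\le1/4$. Let $a_i$ be the slope of
$u_i$, and put $m=|u_0(z_0)|+L|a_0|$. Then
\[
|a_i-a_0|\le4\Lambda m,\qquad
|u_i-u_0|\le4\Lambda Lm\ \text{ on the $i$th arc}.
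\]
In particular, $\|u_i-u_0\|\lesssim\Lambda\|u_0\|$ if $L\lesssim1$.
\end{lemma}

\begin{proof}
Let $t_i$ be the point where the path passes from $f_{i-1}$ to $f_i$,
and let $\sigma_i$ be the value of $\sigma$ there, taken from $f_{i-1}$.
Seen from $f_i$ this value is $-\sigma_i$, so
$|\sigma_i+\sigma_{i+1}|\le M|t_{i+1}-t_i|$. Hence the partial sums
\[
A_i=\sigma_1+\dots+\sigma_i
=\frac{\sigma_1+\sigma_i}2+\frac12\sum_{l<i}(\sigma_l+\sigma_{l+1})
\]
are bounded by $\Lambda$. Summation by parts gives
\[
a_i-a_0=-\sum_{l\le i}\sigma_lu_l(t_l)
=-A_iu_i(t_i)+\sum_{l<i}A_la_l(t_{l+1}-t_l).
\]
Let $E=\max|a_i-a_0|$. On the $i$th arc we have $|u_i-u_0|\le LE$, and
so $|u_i|\le m+LE$. Therefore $E\le2\Lambda m+2\Lambda LE$, which proves
the lemma.
\end{proof}

We can now connect solutions with the values of $F$.

\begin{lemma}\label{lem:solutions}
For each point $\zeta$ of the sphere there is a solution such that every
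$u_f$ is nontrivial and has its zero at $m_f^{-1}(\zeta)$, a nonzero
constant being regarded as having its zero at $\infty$. This solution
depends linearly on homogeneous coordinates of $\zeta$. Moreover, every
solution satisfies
\begin{equation}\label{eq:vertex}
\sum_{e\ni v}\sigma_e\tau_e\,u(t_e)=0
\end{equation}
at each interior vertex $v$. Here $\sigma_e=\sigma(f,e)$ and the outward
normal $\tau_e$ are taken from the same face $f$ of $e$; the product does
not depend on which.
\end{lemma}

\begin{proof}
Represent one of the maps $m_f$ by a matrix
$\mathbf m_f\in\mathrm{SL}(2,\mathbb C)$ and continue across the edges
by
\[
\mathbf m_g=\mathbf m_f\left\{I-\sigma(f,e)
\begin{pmatrix}t_e&-t_e^2\\1&-t_e\end{pmatrix}\right\}.
\]
By \eqref{eq:sigma}, $\mathbf m_g$ represents $m_g$. For a fixed row
vector $\mathbf n$, the functions $\mathbf n\,\mathbf m_f\,(z,1)^T$ obey
\eqref{eq:linear}. We take for $\mathbf n$ a nonzero vector that
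annihilates the homogeneous coordinates of $\zeta$.

Continuation around a closed chain of faces multiplies $\mathbf m_f$ by
$\pm1$, and we must exclude the minus sign. As $K$ is simply connected,
it is enough to go around an interior vertex $v$. Move a contact point
of $D_v$ to the origin. By Lemmas \ref{lem:face} and \ref{lem:move} and
\eqref{eq:mesh-facts}, the path $\partial D_v$ has
\[
L\lesssim d_v,\qquad M\lesssim\Theta(d_v)^{1/4},\qquad
\mu\lesssim d_v\Theta(d_v)^{1/4}.
\]
Thus $\Lambda L\lesssim d_v^2\Theta(d_v)^{1/4}$, and
$\Lambda L\le1/4$ when $C$ is large. By Lemma \ref{lem:path} the slope
of $u_0(z)=z$ changes by at most $1$, so $u_0$ cannot return as $-z$.

Finally, add the equations \eqref{eq:linear} counterclockwise around $v$
and put $z=c_v$. Since $\tau_e=i(t_e-c_v)/r_v$ for this direction of
travel, we obtain \eqref{eq:vertex}.
\end{proof}

\section{Averaging along a Geodesic}\label{sec:average}

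A triangle of the carrier meets no disks except those of its own
vertices. Indeed, its boundary consists of contact points and of
interior points of those three disks. Fix two distinct nonadjacent
vertices $v$ and $w$. The geodesic joining their centers lies in the
carrier, and it follows that $D_v$ and $D_w$ are disjoint. Let $\gamma$
be the segment of this geodesic that runs from $\partial D_v$ to
$\partial D_w$. Its endpoints lie in interstices $I_{f_-}$ and
$I_{f_+}$, with $v\in f_-$ and $w\in f_+$.

Move $\gamma$ into the real diameter, with $D_v$ on the left. Finitely
many \emph{break points} divide $\gamma$ into chords of disks and
segments that lie in a single interstice. Replace each chord by the arc
of its circle on the side away from the center. If the center is on
$\gamma$, take a side that lies in the carrier. The carrier meets a disk
either in the whole disk or in a convex sector, so these arcs lie in
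$X$. The Euclidean and hyperbolic centers are on the same side of the
diameter, so each arc is at most $\pi/2$ times as long as its chord. We
obtain a path $\Gamma$ from $f_-$ to $f_+$.

Let $u$ be one of the solutions of Lemma \ref{lem:solutions}. Define a
continuous, piecewise affine function $U$ on $(-1,1)$ as follows. It
equals $u$ on $\gamma\cap X$, it is affine on each chord, and it equals
$u_{f_-}$ to the left of $\gamma$ and $u_{f_+}$ to the right. On a chord
the slope of $U$ is $\int u'\,dz/\int dz$, with both integrals taken
over the corresponding arc. Consequently, if a path as in Lemma
\ref{lem:path} contains that arc and has $L\lesssim1$, then the piece of
$U$ on the chord also differs from $u_0$ by $O(\Lambda)\|u_0\|$ in norm.

An automorphism $\phi$ acts on affine functions by
$\tilde u(\phi(z))=u(z)\sqrt{\phi'(z)}$, and this action preserves
\eqref{eq:linear}. In particular, the construction of $U$ commutes with
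hyperbolic translations along the diameter.

Put $\eta(z)=\min\{\delta(z)^{1/3},\eta_0\}$. By a \emph{step} we mean a
closed interval $J\subset\gamma$ whose hyperbolic length satisfies
\[
\eta/2\le|J|\le3\eta,
\]
where $\eta$ is evaluated at the left endpoint. We also require that an
endpoint of $J$ is not a break point unless it is an endpoint of
$\gamma$. The following estimate is the heart of the proof. The
coefficient of $|\beta|x$ in it is what produces Nehari's constant.

\begin{lemma}\label{lem:average}
Translate a step $J$ to the position $[0,b]$. Let $\alpha z+\beta$ be the
piece of $U$ immediately to the left of $0$, and put
\[
N=|\alpha|+|\beta|,\qquad \eta=\eta(0),\qquad
k=\kappa\,q(0)\,e^{-C\eta/20}.
\]
Then $N>0$, and both one-sided derivatives of $U$ satisfy
\begin{equation}\label{eq:average}
|U'(x)-\alpha|\le k|\beta|x+O(k\eta^2N),\qquad 0\le x\le b.
\end{equation}
\end{lemma}

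\begin{proof}
Suppose first that $\delta(0)>\eta_0^3$, so that $\eta=\eta_0$. Enlarge
$J$ to include every chord that meets it, and consider the corresponding
part of $\Gamma$. Its length is at most $\pi$. For each of its faces
$f$, either $I_f$ meets $J$ or the disk of a vertex of $f$ has a chord
meeting $J$. In both cases \eqref{eq:mesh-facts} shows that $I_f$ lies
within distance $1+2\delta_f$ of the origin. Hence
$\delta_f\ge\eta^3e^{-1-2\delta_f}$, and so $\delta_f^{1/3}\ge\eta/e$.
By \eqref{eq:moved} and \eqref{eq:q},
\[
M_f\lesssim\kappa q(0)e^{8\delta_f}\Theta(\delta_f)^{1/2}
\le\kappa q(0)e^{-C\eta/(2e)}\le k\eta^2
\]
once $C$ is large in terms of $\eta_0$. Thus $\Lambda\lesssim k\eta^2$.
Every piece of $U$ that meets $J$, including $\alpha z+\beta$, differs
from the initial function $u_0$ of the path by $O(k\eta^2)\|u_0\|$. It
follows that $0<\|u_0\|\lesssim N$ and that \eqref{eq:average} holds.

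Now suppose that $\delta(0)=\eta^3$. Any vertex whose disk or
interstices come within distance $3$ of the origin has size at most
$e^3\eta^3<1$ in \eqref{eq:mesh}, and so is an interior vertex. Hence the
disk $|z|\le3\eta$ is covered by nonoverlapping Euclidean triangles
$\Delta_f$ of diameter $O(\eta^3)$, all of whose vertices are interior.
These faces have $\delta_f^{1/3}\ge\eta/e$. By \eqref{eq:moved},
\eqref{eq:q} and \eqref{eq:sigma-bound} they satisfy
\begin{equation}\label{eq:fine}
M_f\le2\kappa q(0)e^{O(\eta)-C\eta/(2e)}\le2k,\qquad
|\sigma(f,e)|\le8k\rho_f.
\end{equation}

Let $z\in\Delta_f$ and $z'\in\Delta_g$ have modulus at most $2\eta$.
Join $I_f$ to $I_g$ by a segment, and go around each disk it crosses by
the shorter arc. Lemma \ref{lem:path} gives
\begin{equation}\label{eq:lipschitz}
\|u_f-u_g\|\lesssim k\,(|z-z'|+\eta^3)\,\|u_f\|.
\end{equation}
Note that $b\le|J|/2\le3\eta/2$. Each piece of $U$ at a point $x\in J$
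differs by $O(k\eta^3)\|u_f\|$ from $u_f$, for some face $f$ within
$O(\eta^3)$ of $x$. Taking $x=0$, we see that $0<\|u_f\|\lesssim N$ for
all the faces in \eqref{eq:lipschitz}, and that $u=\beta+O(\eta N)$ at
their contact points.

Let $a(z)$ be the slope of $u_f$ for $z\in\Delta_f$. Choose a smooth
function $\chi\ge0$ of integral $1$, supported in $|z|\le\eta^2$, with
$\chi\lesssim\eta^{-4}$ and $|\nabla\chi|\lesssim\eta^{-6}$. Put
$V=a*\chi$. By \eqref{eq:lipschitz},
\begin{equation}\label{eq:V}
V(x)=U'(x)+O(k\eta^2N),\qquad x\in J,
\end{equation}
for both one-sided derivatives. The function $a$ jumps by
$-\sigma_eu(t_e)$ across $e$ in the direction $\tau_e$. The derivative of
$V$ along the real axis is therefore
\begin{equation}\label{eq:Vprime}
V'(x)=-\frac12\sum_e\sigma_e(\tau_e+\bar\tau_e)\,u(t_e)
\int_e\chi(x-z)\,|dz|.
\end{equation}

Only faces within $O(\eta^2)$ of $x$ matter here. For their edges,
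\eqref{eq:fine} gives
\[
\sum_e|\sigma_e||e|\lesssim k\sum_f\area(\Delta_f)\lesssim k\eta^4.
\]
The oscillation of $\chi(x-\cdot)$ on a triangle is $O(\eta^{-3})$. So
at a total cost of $O(k\eta N)$ we may replace $z$ in \eqref{eq:Vprime}
by any point of a triangle adjacent to $e$. At the same cost we may
replace $u(t_e)$ by $\beta$.

In the terms containing $\tau_e$, divide each edge into its two radii
and replace $z$ by the center of the corresponding disk. In the terms
containing $\bar\tau_e$, give half of the weight of each edge to each of
its faces, replace $z$ by $c_f$, and replace $u(t_e)$ by $\beta$. With
$o$ running over the vertices, the result is
\[
\begin{aligned}
V'(x)={}&-\frac12\sum_o r_o\,\chi(x-c_o)\sum_{e\ni o}\sigma_e\tau_eu(t_e)\\
&-\frac\beta4\sum_f\chi(x-c_f)\sum_{e\subset f}|e|\sigma_e\bar\tau_e
+O(k\eta N).
\end{aligned}
\]
The first line vanishes by \eqref{eq:vertex}. For the second we use
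\eqref{eq:face-average} and \eqref{eq:fine}, and find that
\[
|V'(x)|\le k|\beta|\sum_f\chi(x-c_f)\area(\Delta_f)+O(k\eta N)
=k|\beta|+O(k\eta N).
\]
Integration from $0$ to $x$, together with \eqref{eq:V}, gives
\eqref{eq:average}.
\end{proof}

\section{Sturm Comparison and the Proofs of Theorems \ref{thm:main} and
\ref{thm:distortion}}\label{sec:sturm}

Parametrize the full geodesic through $\gamma$ by hyperbolic arc length
$s$. Take $s=0$ at the point that was nearest to the origin before $P$
was moved. The point with parameter $s$ was then at distance at least
$|s|$ from the origin. By (a), the value of $q$ there is at most
\[
Q(s)=(1-x^2)^2p(x),\qquad x=\tanh(s/2).
\]
This is Nehari's reduction to a diameter \cite{N54}.

By (b), the even solution $u_*$ of $u''+pu=0$ with $u_*(0)=1$ has no
zeros. The function $Y(s)=u_*(\tanh(s/2))\cosh(s/2)$ solves
$Y''=\frac14(1-Q)Y$, so $\omega=Y'/Y$ satisfies
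\begin{equation}\label{eq:riccati}
\omega'+\omega^2=\tfrac14(1-Q),\qquad |\omega|\le\tfrac12 .
\end{equation}
The bound holds because otherwise $\omega'\le\frac14-\omega^2$ would
force $\omega$ to blow up at a finite value of $s$.

Regard $y=U(x)/\sqrt{1-x^2}$ as a function of $s$. It is unchanged by
translations along the diameter. Between break points it satisfies
$y''=y/4$. At a break point, the jump of $\bar yy'$ is $\frac12\bar U$
times the jump of $U'$. Consider
\[
W=\re(\bar yy')-\omega|y|^2 .
\]
By \eqref{eq:riccati} we have, in the sense of measures,
\begin{equation}\label{eq:dW}
dW=\mathcal E\,ds+\tfrac12\re(\bar U\,dU'),\qquad
\mathcal E=|y'-\omega y|^2+\tfrac14Q|y|^2 .
\end{equation}
At the two ends of $\gamma$ we evaluate $W$ by its limit from outside
$\gamma$. If a point has been translated to the origin and
$\alpha z+\beta$ is the relevant piece of $U$ there, then $y=\beta$,
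$y'=\alpha/2$ and
\begin{equation}\label{eq:W}
W=\tfrac12\re(\bar\alpha\beta)-\omega|\beta|^2 .
\end{equation}

\begin{lemma}\label{lem:step}
The increment of $W$ over a step $J$ is strictly greater than
$(1-\kappa)\int_J\mathcal E\,ds$.
\end{lemma}

\begin{proof}
We use the notation of Lemma \ref{lem:average}. Throughout $J$, that
lemma gives
\begin{equation}\label{eq:frozen}
y=\beta+O(\eta N),\qquad y'=\alpha/2+O(\eta N),
\end{equation}
and likewise $U=\beta+O(\eta N)$ and $U'=O(N)$. Integration by parts
shows that
\[
\int_J\bar U\,dU'=\overline{U(b)}\,\bigl(U'(b+)-\alpha\bigr)
-\int_0^b(U'-\alpha)\,\overline{U'}\,dx.
\]
Since $b\le|J|/2$, it follows from \eqref{eq:average} that
\[
\frac12\Bigl|\int_J\bar U\,dU'\Bigr|
\le\frac k4|J||\beta|^2+O(k\eta^2N^2).
\]
By \eqref{eq:frozen} and $|\omega|\le\frac12$ we have
$0<N^2\lesssim|y|^2+|y'-\omega y|^2$ on $J$. As $|J|\ge\eta/2$, the right
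side of the last display is at most
\[
k\int_J\Bigl\{\frac{1+O(\eta)}4\,|y|^2+O(\eta)\,|y'-\omega y|^2\Bigr\}\,ds .
\]
On $J$ we have $k\le\kappa Q(s)e^{6\eta-C\eta/20}$ by \eqref{eq:q}, and
also $k<3\kappa$. Thus $k(1+O(\eta))<\kappa Q$ if $C$ is large, and
$O(k\eta)<\kappa$ if $\eta_0$ is small. The expression is then less than
$\kappa\int_J\mathcal E\,ds$, and the lemma follows from \eqref{eq:dW}.
\end{proof}

If $\gamma$ has length at least $\eta_0$, it can be divided into steps.
To see this, proceed from the left. If the remaining length is at most
$3\eta$, take all of it. Otherwise advance by an amount between $\eta$
and $2\eta$ to a point that is not a break point. More than $\eta$ then
remains, and by \eqref{eq:mesh-facts} the new value of $\eta$ is less
than twice the old. The process stops because $\eta$ has a positive
lower bound on $\gamma$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
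The disks of adjacent vertices have disjoint interiors by definition.
Suppose that $v$ and $w$ are distinct and nonadjacent, and that
$\zeta\in D_v'\cap D_w'$. Take the solution that Lemma
\ref{lem:solutions} assigns to $\zeta$. Then $u_{f_-}$ vanishes at a
point of $D_v$, and $u_{f_+}$ vanishes at a point of $D_w$.

When the left end of $\gamma$ is at the origin, $D_v$ lies in the disk
with diameter $[-1,0]$, that is, in $|z|^2\le-\re z$. So
$u_{f_-}=\alpha z+\beta$ has $\alpha\ne0$ and
\begin{equation}\label{eq:start}
\re(\bar\alpha\beta)\ge|\beta|^2 .
\end{equation}
By \eqref{eq:W}, $W\ge0$ at the left end. Symmetrically, $W\le0$ at the
right end. If $\gamma$ has length at least $\eta_0$, this contradicts
Lemma \ref{lem:step}.

It remains to consider $\gamma=[0,b]$ of length less than $\eta_0$. Then
$\Gamma$ has length $L\le\pi b/2\le\eta_0$. By Lemmas \ref{lem:face} and
\ref{lem:move}, its faces satisfy
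\[
M_f\lesssim\Theta(\delta_f)^{1/4}\le1,\qquad
|\sigma|\lesssim\delta_f\Theta(\delta_f)^{1/4}\lesssim1/C .
\]
Hence $\Lambda\lesssim\eta_0+1/C$. Multiply the solution by a constant
so that $\alpha=1$, and put $m=|\beta|+b$. By Lemma \ref{lem:path}, the
function $u_{f_+}$ has slope $a_+=1+O(\Lambda m)$, and its value at $b$
is $\beta+b+O(\Lambda bm)$. Using \eqref{eq:start} we obtain
\[
\re\{\bar a_+u_{f_+}(b)\}\ge|\beta|^2+b-O(\Lambda)(|\beta|+b)^2>0 .
\]
Thus the zero of $u_{f_+}$ has real part less than $b$. This is
impossible, since $D_w$ lies in the half-plane $\re z\ge b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distortion}]
Here $Q=1$ and $\omega=0$. Divide $\gamma$ into steps
$J_i=[s_{i-1},s_i]$, $1\le i\le n$. For each $\zeta$, let
$\alpha z+\beta$ be the piece of $U$ used to evaluate $W(s_i)$, after
$s_i$ has been translated to the origin. It depends linearly on the
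homogeneous coordinates of $\zeta$, and by \eqref{eq:frozen} it is never
identically zero. So $\zeta\mapsto-\beta/\alpha$ is a M\"obius
transformation. In this coordinate the set
\[
B_i=\{\zeta: W(s_i)\ge0\}
\]
is the closed left half-plane, and so $B_i$ is a round disk. As in the
preceding proof, $D_v'\subset B_0$, while $D_w'$ does not meet the
interior of $B_n$.

Let $\zeta\in B_{i-1}$. By Lemma \ref{lem:step} and \eqref{eq:frozen},
the coefficients at $s_i$ satisfy
\[
2\re(\bar\alpha\beta)\ge(|\alpha|^2+|\beta|^2)\tanh l_i,\qquad
l_i=c(1-\kappa)|J_i|,
\]
for an absolute constant $c>0$. This places $-\beta/\alpha$ in the disk
with center $-\coth l_i$ and radius $1/\sinh l_i$. The plane in
$\mathbb H^3$ over the boundary of that disk is at distance $l_i$ from
the plane over the imaginary axis. The disks $B_i$ are therefore nested,
and a geodesic from the plane over $\partial D_v'$ to the plane over
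$\partial D_w'$ crosses all the planes over the $\partial B_i$ in order.
Its length is at least $\sum l_i=c(1-\kappa)d(D_v,D_w)$.

For the last assertion, choose a point on the plane over
$\partial D_v'$, and apply the estimate to $w=gv$, $g\in G$. Since $G$
is cocompact, the orbit map of this point is a quasi-isometric embedding
of $G$ in $\mathbb H^3$. The homomorphism is thus faithful, discrete and
convex cocompact, which for a closed surface group means that it is
quasi-Fuchsian.
\end{proof}

\section{Examples}\label{sec:examples}

The two examples of this section prove Theorem \ref{thm:sharp}. Both
use a formula for $\sigma$ in terms of radii. Let $e=vw$ have faces
$f=vwa$ and $g=vwb$ lying on opposite sides of it, and write $k_v=1/r_v$.
In the coordinate $\tau_e/(z-t_e)$, the circles $\partial D_v$,
$\partial D_w$ and the incircles of $\Delta_f$, $\Delta_g$ become the
sides of a rectangle. Its height is $(k_v+k_w)/2$ and its width is
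$(1/\rho_f+1/\rho_g)/2$. The ratio of width to height is the M\"obius
invariant
\[
\xi_e=\frac{\sqrt{k_vk_w+(k_v+k_w)k_a}+\sqrt{k_vk_w+(k_v+k_w)k_b}}
{k_v+k_w}\,.
\]
The map $T$ in \eqref{eq:sigma} moves the left side of the rectangle by
$\sigma_e\tau_e$. So if the two faces lie on opposite sides of $e$ in
$P'$ as well, and $\xi_e'$ is the invariant there, then
\begin{equation}\label{eq:radii}
\sigma_e\tau_e=\tfrac12(k_v+k_w)(\xi_e-\xi_e').
\end{equation}

\bigskip

\noindent{\bf Example 1.} We imitate Hille's function $z^{i\varepsilon}$
on the right half-plane by a map between two Doyle spirals \cite{BDS}.
Fix $0<\varepsilon<1$. For small $h>0$ define $\theta,\theta'>0$ by
\[
\cos\frac\theta2=\frac{\cosh(h/4)}{\cosh(h/2)},\qquad
\cosh\frac{\theta'}2=\frac{\cos(\varepsilon h/4)}{\cos(\varepsilon h/2)}\,.
\]
Then $\theta=\frac{\sqrt3}2h+O(h^3)$ and
$\theta'=\frac{\sqrt3}2\varepsilon h+O(h^3)$. Let $K$ be the strip of the
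triangular lattice with vertices $(m,n)\in\mathbb Z^2$, $|n|\le n_0$, in
which neighbors differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(-1,1)$. Define
$P$ and $P'$ by the centers and radii
\[
\begin{aligned}
c_{m,n}&=e^{(m+n/2)h+in\theta},&
r_{m,n}&=|c_{m,n}|\tanh(h/2),\\
c'_{m,n}&=e^{i\varepsilon(m+n/2)h-n\theta'},&
r'_{m,n}&=|c'_{m,n}|\sin(\varepsilon h/2).
\end{aligned}
\]
The required tangencies follow from the identity
\[
\frac{|e^{x+iy}-1|^2}{(e^x+1)^2}=1-\frac{\cos^2(y/2)}{\cosh^2(x/2)}\,.
\]

For large $n_0$, choose a small $h$ so that
$n_0\theta+\arcsin\tanh(h/2)=\pi/2$. Then $h\to0$ as $n_0\to\infty$. The
Euclidean triangles of $P$ tile the sector $|\arg z|\le n_0\theta$, and
the two outer rows of disks touch the imaginary axis. So $P$ is a
locally finite univalent packing in the right half-plane whose boundary
disks are horodisks. Its carrier is bounded by complete geodesics, and
hence is convex. The packing $P'$ is not univalent, because its middle
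row consists of infinitely many congruent disks centered on the unit
circle.

In both packings the logarithm of the radius is affine in $(m,n)$. The
four curvatures at an interior edge are therefore proportional to
$k_v=e^A$, $k_w=e^{-A}$, $k_a=e^B$, $k_b=e^{-B}$, with $A,B=O(h)$.
Expansion gives
\[
\xi_e=\sqrt3\,\bigl(1-A^2/3+B^2/9\bigr)+O(h^4).
\]
Let $\psi\in\{0,\pi/3,2\pi/3\}$ be the direction of $e$ in the regular
lattice. Up to signs,
\[
(A,B)=\Bigl(\frac h2\cos\psi,\frac{\sqrt3\,h}2\sin\psi\Bigr)
\ \text{ in }P,\qquad
(A,B)=\Bigl(\frac{\theta'}{\sqrt3}\sin\psi,\theta'\cos\psi\Bigr)
\ \text{ in }P'.
\]
Consequently
\[
\xi_e-\xi_e'=-\frac{\sqrt3}{12}(1+\varepsilon^2)h^2\cos2\psi+O(h^4).
\]

Let $t$ be any contact point of a face $f$ containing $e$. Up to factors
$1+O(h)$,
\[
\frac{k_v+k_w}2=\frac2{h|t|},\qquad
\rho_f=\frac{h|t|}{2\sqrt3},\qquad
\tau_e^2=-e^{2i\psi}\frac{t^2}{|t|^2}\,.
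\]
Put $S=(1+\varepsilon^2)/(2t^2)$, which is the Schwarzian derivative of
$z^{i\varepsilon}$ at $t$. Then \eqref{eq:radii} becomes
\[
\sigma(f,e)=\rho_f\bigl(S\tau_e+\bar S\bar\tau_e^{\,3}\bigr)+O(h^2/|t|).
\]
The triangle $\Delta_f$ is nearly equilateral, so the three values of
$\tau_e^3$ agree up to $O(h)$. On a face with no boundary edge we
conclude that
\[
S_F(t,t')=S\cdot(1+O(h)).
\]
On the remaining faces $S_F=O(|t|^{-2})$, and on all faces
$\sigma=O(h/|t|)$.

Next we estimate the mesh. Let $\nu(z)=\cos\arg z$. Then $1/\nu$ is the
hyperbolic cosine of the distance to the positive axis, so $\log\nu$ is
$1$-Lipschitz. We have $\nu\gtrsim h$ on $X$, and $D_v\cup X_v$ has
Euclidean diameter $O(h|c_v|)$. Hence $d_v\lesssim h/\nu(z)$ for
$z\in D_v\cup X_v$. This includes the boundary vertices, where
$\nu(c_v)=\tanh(h/2)$. It follows that $\delta\lesssim h/\nu$.

Transfer $P$ to $\D$, keeping the notation $\nu=\nu(t)$, and apply
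\eqref{eq:transform} with $R(z)=\re z$. On a face with no boundary edge,
\[
(1-|t|^2)^2|S_F(t,t')|\le2(1+\varepsilon^2)\,\nu^2\,(1+O(h/\nu)).
\]
On the other faces the left side is $O(h^2)$. Since $h/\nu$ is bounded,
$1/\Theta(\delta_f)=1+O((h/\nu)^{1/3})$, with a constant that now
depends on $C$. So on every face
\[
(1-|t|^2)^2|S_F(t,t')|
\le\bigl(2+2\varepsilon^2+O(h^{1/3})\bigr)\Theta(\delta_f).
\]
As $\varepsilon$ and $h$ can be arbitrarily small, the constant $2$ in
Theorem \ref{thm:main} cannot be increased.

\bigskip

\noindent{\bf Example 2.} In the upper half-plane, let $P$ consist of
the horodisk $\operatorname{Im}z\ge1$ and the horodisks of diameter $1$
based at $0,1,\dots,n$. This is the maximal packing of a fan of $n$
triangles. For large $n$, every face has $\delta_f=2\log n+O(1)$.

To form $P'$, place $n$ unit disks in a closed ring around a central
disk, and send both the first and the last of the $n+1$ small horodisks
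to the same member of the ring. Then $F$ is not univalent. The central
disk has curvature $k=O(1/n)$, and on every interior edge
\[
\xi_e=2,\qquad \xi_e'=\frac{2\sqrt{1+2k}}{1+k}=2+O(n^{-2}).
\]
By \eqref{eq:radii}, $\sigma=O(n^{-2})$. The faces of $P$ are horizontal
translates of one another, so $S_F=O(n^{-2})$ as well. After transfer to
$\D$, \eqref{eq:transform} gives
\[
(1-|t|^2)^2|S_F(t,t')|\lesssim n^{-2}\lesssim e^{-\delta_f}.
\]
Thus no positive constant bound on $(1-|t|^2)^2|S_F|$ implies univalence
for all maximal packings, and $\Theta$ cannot be replaced by a function
with $e^\delta\Theta(\delta)\to\infty$. This completes the proof of
Theorem \ref{thm:sharp}.

\end{document}
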